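# Saddle-shaped solutions of bistable competitive systems: a short proof by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soave proved that competitive elliptic systems with a bistable nonlinearity have positive saddle-shaped solutions, in the plane with any dihedral symmetry and in $\mathbb R^{2m}$ with the symmetry of the Simons cone. We give one short proof of both theorems. Sorting the two components of a symmetric pair costs no energy, and this observation replaces the parabolic flow of the original proof. A single energy inequality then gives both compactness and nontriviality. No auxiliary differential equation is solved.

## 1. Introduction

Let $p\ge1$ and $\Lambda,M>0$. Let $f:\mathbb R\to\mathbb R$ be odd and locally Lipschitz. We consider
$$
-\Delta u=f(u)-\Lambda u^pv^{p+1},\qquad -\Delta v=f(v)-\Lambda u^{p+1}v^p\qquad\text{in }\mathbb R^N. \tag{1}
$$
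Put
$$
F(s)=\int_s^M f,\qquad W(s,t)=F(s)+F(t)+\frac{\Lambda}{p+1}|s|^{p+1}|t|^{p+1}.
$$
We assume throughout that
$$
F\ge0\ \text{ on }\mathbb R,\qquad \mu:=\min_{0\le s\le M}W(s,s)>F(0). \tag{2}
$$
Note that $F$ is even, $F(M)=0$ and $f(0)=f(M)=0$.

**Theorem 1** (Soave [11, Theorems 1.1 and 1.4]).

**(A)** *Let $k\ge1$ be an integer, and let $T_i$ be the reflection of $\mathbb R^2$ in the line through the origin with polar angle $\frac{\pi}{2k}+\frac{i\pi}{k}$. Then (1) has a classical solution in $\mathbb R^2$ such that $0<u,v<M$,*
$$
v=u\circ T_i\quad(i=1,\dots,k),\qquad u(x_1,-x_2)=u(x_1,x_2),
$$
*and $u>v$ in the sector $\{|\theta|<\pi/(2k)\}$.*

**(B)** *Let $m\ge2$ and write $x=(y,z)\in\mathbb R^m\times\mathbb R^m$. Then (1) has a classical solution in $\mathbb R^{2m}$, depending only on $s=|y|$ and $t=|z|$, such that $0<u,v<M$, $v(s,t)=u(t,s)$, and $u>v$ in $\{s>t\}$.*

Soave also assumes that $F>0$ in $(-M,M)$, which we do not need. In the Gross–Pitaevskii case $f(s)=s-s^3$, $p=M=1$, one has $\mu=\frac{\Lambda}{2(1+\Lambda)}$ and $F(0)=\frac14$. So (A) gives infinitely many geometrically distinct solutions for every $\Lambda>1$.

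### Previous work

Saddle solutions of the scalar equation $-\Delta w=f(w)$ were constructed by Dang, Fife and Peletier [8], Alessio, Calamai and Montecchiari [1], and Cabré and Terra [6].

The only earlier proof of Theorem 1 that I know is the one in [11]. Following Berestycki, Terracini, Wang and Wei [4], it minimizes the energy in a ball under the constraint that $u\ge v$ in a sector. To show that the constrained minimizer solves (1), it introduces a parabolic system and proves global existence, energy dissipation and invariance of the constraints. Uniform $C^{1,\alpha}$ estimates then give an entire solution, and an energy comparison excludes $u\equiv v$. Part (B) also uses the scalar saddle solution of [6] and its energy estimate.

A parabolic flow plays the same role in the work of Alikakos and Fusco [2] and of Bates, Fusco and Smyrnelis [3] on equivariant Allen–Cahn systems. The general theorems of [3] concern finite or discrete reflection groups and $C^3$ potentials with finitely many wells, so they do not contain Theorem 1.

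### What is new

The contribution of this note is a simpler proof. It differs from [11] in three ways.

1. **No constraint and no flow.** The inequality between $u$ and $v$ is obtained by sorting their values pointwise. All symmetric variations remain admissible.
2. **No boundary value problems and no uniform elliptic estimates.** We take one weak limit of Lipschitz almost minimizers. The inequality that gives compactness also shows that $u\not\equiv v$. Elliptic regularity is applied only to the limit.
3. **One argument for (A) and (B).** It uses no scalar saddle solution and no computation in a particular cone.

The individual devices are classical. Sorting is a form of polarization [5], and is the analogue of replacing $w$ by $|w|$ in the scalar proof [6]. Cutting a function with a barrier to obtain a competitor is standard in phase transitions (see [7]). Averaging test functions is the usual proof of symmetric criticality [10]. The comparison of $\mu$ with $F(0)$ and the final use of the maximum principle are as in [11].

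Besides Rellich's theorem and basic integration theory, including Haar measure on a compact group, we use three textbook facts [9, Chapters 2–4 and 7].

- **Locality.** Two Lipschitz functions have the same gradient almost everywhere on the set where they coincide.
- **Regularity.** If $w\in H^1_{\rm loc}$ and $\Delta w$ is bounded, then $w\in C^1$. If $\Delta w$ is locally Lipschitz, then $w\in C^2$.
- **Strong maximum principle.** If $w\ge0$ is a $C^2$ solution of $-\Delta w=cw$ in a connected open set, with $c$ bounded, then $w>0$ or $w\equiv0$ there.

## 2. A common statement

Let $h$ be a nonconstant homogeneous polynomial on $\mathbb R^N$. Its zero set $Z$ is a closed cone of measure zero. Consider the compact group
$$
G=\{g\in O(N):h\circ g=\pm h\}.
$$
Let $\sigma_g:\mathbb R^2\to\mathbb R^2$ be the identity if $h\circ g=h$, and the exchange of the two coordinates if $h\circ g=-h$. In the second case we say that $g$ *reverses* $h$. A pair $U=(u,v)$ is *symmetric* if $U\circ g=\sigma_gU$ for all $g\in G$.

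**Theorem 2.** *Assume (2), and suppose that*

- **(a)** *each point of $Z$ is fixed by some $g\in G$ that reverses $h$;*
- **(b)** *there is a connected open set $S\subset\{h>0\}$ whose images under $G$ cover $\mathbb R^N\setminus Z$.*

*Then (1) has a symmetric classical solution such that $0<u,v<M$ and $\operatorname{sign}(u-v)=\operatorname{sign}h$ everywhere.*

**Proof of Theorem 1 from Theorem 2.** For (A), take $h=\operatorname{Re}(x_1+\mathrm ix_2)^k=r^k\cos k\theta$ and $S=\{|\theta|<\pi/(2k)\}$. The reflections $T_i$ reverse $h$, and $Z$ is the union of their axes. This gives (a). The rotation by $\pi/k$ lies in $G$, which gives (b). The reflection $x_2\mapsto-x_2$ preserves $h$, so a symmetric pair has all the required symmetries.

For (B), take $h=|y|^2-|z|^2$. It is preserved by $O(m)\times O(m)$ and reversed by $(y,z)\mapsto(z,y)$, so again a symmetric pair has the required symmetries. If $|y_0|=|z_0|$, choose $Q\in O(m)$ with $Qy_0=z_0$. Then $(y,z)\mapsto(Q^{-1}z,Qy)$ fixes $(y_0,z_0)$ and reverses $h$, which gives (a). The set $S=\{|y|>|z|\}$ deforms onto $(\mathbb R^m\setminus\{0\})\times\{0\}$, so it is connected. This gives (b). ∎

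## 3. Proof of Theorem 2

Let $\mathcal A$ be the vector space of symmetric Lipschitz maps $\mathbb R^N\to\mathbb R^2$. With $B_\rho=\{|x|<\rho\}$, write
$$
e(U)=\tfrac12|\nabla U|^2+W(U)\ge0,\qquad J_\rho(U)=\int_{B_\rho}e(U).
$$
For each integer $n\ge1$, choose $U_n=(u_n,v_n)\in\mathcal A$ such that
$$
J_n(U_n)\le\inf_{\mathcal A}J_n+\frac1n. \tag{3}
$$

### Step 1. Sorting

*We may assume that*
$$
0\le u_n,v_n\le M,\qquad u_n\ge v_n\ \text{ in }\{h>0\}. \tag{4}
$$

Let $U=(u,v)\in\mathcal A$. Applying $s\mapsto\min\{|s|,M\}$ to both components preserves $\mathcal A$ and increases no term of $e(U)$. So we may suppose that $0\le u,v\le M$. Now set
$$
U^*=\begin{cases}(\max\{u,v\},\ \min\{u,v\})&\text{in }\{h\ge0\},\\[2pt] (\min\{u,v\},\ \max\{u,v\})&\text{in }\{h\le0\}.\end{cases}
$$
By (a) and symmetry, $u=v$ on $Z$, so the two formulas agree there. Each formula is Lipschitz, and every segment from $\{h>0\}$ to $\{h<0\}$ meets $Z$. Hence $U^*$ is Lipschitz. It is symmetric because $\max\{u,v\}$ and $\min\{u,v\}$ are $G$-invariant.

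At each point $U^*$ equals $(u,v)$ or $(v,u)$, and these two maps have the same energy density. By locality, $e(U^*)=e(U)$ almost everywhere. Applying these two operations to $U_n$ therefore gives (4) and preserves (3).

### Step 2. The energy inequality

*There is a finite function $K(\rho)=F(0)|B_\rho|+o(\rho^N)$ as $\rho\to\infty$, independent of $n$, such that*
$$
J_\rho(U_n)\le K(\rho)+\frac1n\qquad\text{whenever }n>\rho+M. \tag{5}
$$

Let $C=4+\max_{[0,M]^2}W$. Define $\Phi\in\mathcal A$ by its $1$-Lipschitz components
$$
\Phi_1=\min\{M,\operatorname{dist}(\cdot,\{h\le0\})\},\qquad \Phi_2=\min\{M,\operatorname{dist}(\cdot,\{h\ge0\})\}.
$$
Where $\operatorname{dist}(x,Z)>M$, the map $\Phi$ is locally constant with value $(M,0)$ or $(0,M)$, so $e(\Phi)=F(0)$. On the rest of $B_\rho$ we have $e(\Phi)\le C$. Since $Z$ is a closed cone of measure zero, this remaining part has measure
$$
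\rho^N\,\bigl|\{x\in B_1:\operatorname{dist}(x,Z)\le M/\rho\}\bigr|=o(\rho^N).
$$
Therefore
$$
K(\rho):=J_\rho(\Phi)+C\,|B_{\rho+M}\setminus B_\rho|=F(0)|B_\rho|+o(\rho^N).
$$

To join $\Phi$ to $U_n$, put $d(x)=\max\{|x|-\rho,0\}$ and define, componentwise,
$$
V=\max\bigl\{\Phi-d,\ \min\{U_n,\ \Phi+d\}\bigr\}\in\mathcal A.
$$
Then $V=\Phi$ in $B_\rho$, where $d=0$, and $V=U_n$ outside $B_{\rho+M}$, where $d\ge M$. Each component $V_i$ lies between $\Phi_i$ and $(U_n)_i$, hence in $[0,M]$. At each point it coincides with $(U_n)_i$ or with one of the $2$-Lipschitz functions $\Phi_i\pm d$. By locality, $e(V)\le e(U_n)+C$ almost everywhere. Thus (3) gives
$$
-\frac1n\le J_n(V)-J_n(U_n)\le J_\rho(\Phi)-J_\rho(U_n)+C\,|B_{\rho+M}\setminus B_\rho|,
$$
which is (5).

### Step 3. The limit solves the system

By (4) and (5), the sequence $(U_n)$ is bounded in $H^1(B_\rho)$ for every $\rho$. By Rellich's theorem and a diagonal argument, a subsequence converges to some $U=(u,v)$, weakly in each $H^1(B_\rho)$ and almost everywhere. The limit is symmetric and satisfies (4), almost everywhere.

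Let $\Psi\in C_c^\infty(\mathbb R^N;\mathbb R^2)$ be symmetric, and let $t\in\mathbb R$. By (3), $J_n(U_n+t\Psi)-J_n(U_n)\ge-1/n$. The terms $|\nabla U_n|^2$ cancel in this difference. So weak convergence and dominated convergence give
$$
\int_{\mathbb R^N}\Bigl(t\,\nabla U\cdot\nabla\Psi+\frac{t^2}2|\nabla\Psi|^2+W(U+t\Psi)-W(U)\Bigr)\ge0 .
$$
Equality holds at $t=0$. Since $W\in C^1$, differentiating there yields
$$
L(\Psi):=\int_{\mathbb R^N}\bigl(\nabla U\cdot\nabla\Psi+\nabla W(U)\cdot\Psi\bigr)=0 .
$$

Now let $\Psi\in C_c^\infty(\mathbb R^N;\mathbb R^2)$ be arbitrary, and put $\Psi^g=\sigma_g\Psi\circ g$. Since $U$ is symmetric and $W\circ\sigma_g=W$, a change of variables gives $L(\Psi^g)=L(\Psi)$. The average $\overline\Psi=\int_G\Psi^g\,dg$ with respect to Haar probability measure is a symmetric test function. Hence $L(\Psi)=L(\overline\Psi)=0$. (In case (A) this average is a finite sum.)

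Thus $\Delta U=\nabla W(U)$ weakly, which is (1). The right-hand side is bounded, so $U\in C^1$. The right-hand side is then locally Lipschitz, so $U\in C^2$. In particular, symmetry and (4) hold for $U$ everywhere, and $u=v$ on $Z$ by (a).

### Step 4. Strict inequalities

If $u\equiv v$, then dominated convergence and (5) give
$$
\mu\,|B_\rho|\le\int_{B_\rho}W(U)\le K(\rho)=F(0)|B_\rho|+o(\rho^N).
$$
This contradicts (2) for large $\rho$. So $w=u-v$ is nonzero at some point outside $Z$, and hence, by (b) and symmetry, at some point of $S$.

In $S$ we have $w\ge0$ and
$$
-\Delta w=\Bigl(\frac{f(u)-f(v)}{u-v}+\Lambda u^pv^p\Bigr)w ,
$$
where a quotient is read as $0$ if its denominator vanishes. The coefficient is bounded, so $w>0$ in $S$ by the strong maximum principle. By (b) and symmetry, $\operatorname{sign}w=\operatorname{sign}h$ everywhere.

In particular $u\not\equiv0$. The equation $-\Delta u=\bigl(f(u)/u-\Lambda u^{p-1}v^{p+1}\bigr)u$ also has a bounded coefficient, so $u>0$ in $\mathbb R^N$. By symmetry, $v>0$.

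Finally, a point $x_0$ with $u(x_0)=M$ would be a maximum point of $u$ at which $\Delta u(x_0)=\Lambda M^pv(x_0)^{p+1}>0$. This is impossible. So $u<M$, and by symmetry $v<M$. ∎

## 4. A by-product in every dimension

Part (B) was motivated in [11] by the question whether (1) has solutions in $\mathbb R^N$ that do not come from a lower dimension. It answers that question for even $N$. Theorem 2 answers it for all $N\ge2$.

**Corollary 3.** *Assume (2). For every $N\ge2$, system (1) has a classical solution with $0<u,v<M$ that is invariant under no nonzero translation.*

*Proof.* Take $h=x_1x_2\cdots x_N$ and let $S$ be the open positive orthant. The coordinate reflections give (a) and (b). For the resulting solution, $\{u=v\}$ is the union of the $N$ coordinate hyperplanes. A translation preserving this set preserves each of these hyperplanes, so it is zero. ∎
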